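\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calw}{{\mathcal W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A universal deformation formula as an ordered product]{A universal
deformation formula for Connes-Moscovici's Hopf algebra as an ordered product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tang and Yao's theorem that Fedosov's star product on
$C_c^\infty(\reals\times\reals^+)\rtimes\Gamma$ comes from a universal
deformation formula of Connes-Moscovici's Hopf algebra. After normal ordering
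the formula is an ordered product of linear factors, and its cocycle identity
follows by induction on the number of factors.
\end{abstract}
\maketitle

\section{Introduction}

The Hopf algebra $\calh_1$ arose in the work of Connes and Moscovici
\cite{CM98} on the transverse index theorem. It acts on the groupoid algebra
$\cala=C_c^\infty(\reals\times\reals^+)\rtimes\Gamma$ of every pseudogroup
$\Gamma$ of orientation preserving local diffeomorphisms of the line. This paper
concerns deformations of $\cala$ that are defined by $\calh_1$ alone. An element
$R\in(\calh_1\otimes\calh_1)[[\hbar]]$ is called a universal deformation formula
\cite{gi-zh} if
\begin{equation}\label{eq:udf}
(\Delta\otimes1)(R)\,(R\otimes1)=(1\otimes\Delta)(R)\,(1\otimes R),\qquad
(\epsilon\otimes1)(R)=1=(1\otimes\epsilon)(R).
\end{equation}

For actions with a projective structure, Connes and Moscovici \cite{CM04}
obtained deformations from Rankin-Cohen brackets. Bieliavsky, Tang and Yao
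\cite{bty} recovered them by Fedosov's method, and showed that the first bracket
\[
RC_1=S(X)\otimes Y+Y\otimes X
\]
is a noncommutative Poisson structure for every action. Tang and Yao
\cite[Thm.~3.2]{ty} then removed the projective structure; see also the survey
\cite{rty}. They proved that the star product on $\cala$ given by Fedosov's
quantization of symplectic diffeomorphisms \cite{fe} is expressed by a universal
deformation formula $R$. Their proof solves recursions for five sections of the
Weyl algebra bundle and assembles the solutions into a sum over ten indices. It
then deduces (\ref{eq:udf}) from associativity and the full injectivity of the
action of $\calh_1$.

In this article we prove the same theorem by writing down a solution of
(\ref{eq:udf}) first. Put $t=i\hbar$ and $Z(s)=X-(s+\frac14)\delta_1$. Each
coefficient in $t$ of the product
\begin{equation}\label{eq:product}
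P(N)=\big(1-tZ(N-1)\big)\cdots\big(1-tZ(1)\big)\big(1-tZ(0)\big)
\end{equation}
is a polynomial in $N$. We place $P(N)$ in the first tensor factor and replace
$N$ by $-1\otimes Y$. The resulting element $F$ satisfies (\ref{eq:udf}), by an
induction which uses only the defining relations of $\calh_1$. We then show that
$F$ is Fedosov's star product, read in normal ordering. The change of ordering is
an element $T\in\calh_1[[\hbar]]$, so that
\[
R=\Delta(T)^{-1}F\,(T\otimes T).
\]
We do not have to solve Fedosov's recursions, estimate negative powers of
$\hbar$, study an associator, or use full injectivity. From \cite{fe} we take
only the existence statements that are needed to define the star product.

Several of the ingredients are old. For $\delta_1=0$, the element $F$ is the
Jordanian twist $(1-tX\otimes1)^{-1\otimes Y}$ of Coll, Gerstenhaber and
Giaquinto \cite{cgg} and Ogievetsky \cite{og}. The passage from $F$ to $R$ is
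Drinfeld's gauge equivalence \cite{dr}; see \cite{mmss} for its use with
Jordanian twists. The product (\ref{eq:product}) is modelled on the rule for
commuting $\partial_x^N$ past a diffeomorphism, in the spirit of the
pseudodifferential approach to Rankin-Cohen brackets of Cohen, Manin and Zagier
\cite{CMZ}. Lemma \ref{lem:flat} condenses the associativity argument of
\cite[Sec.~2]{ty}, where the construction is credited to Gorokhovsky, Nest and
Tsygan. We have not found the element $F$ with $\delta_1\neq0$, or its relation
to Fedosov's product, in the literature.

The plan of the paper is the following. Section 2 recalls the star product.
Section 3 constructs $F$ and $T$ and proves the main theorem. Section 4 checks
that the first order term of $R$ is $-\frac{i\hbar}{2}RC_1$. A reader who only
wants a universal deformation formula of $\calh_1$ can go directly to the
definition of $\calh_1$ in Section 3 and read Section \ref{sec:F}.

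\section{Quantization of the groupoid algebra}

In this section we describe the star product of \cite{ty}, in a frame in which
Fedosov's connection has constant coefficients.

An element $\alpha\in\Gamma$ acts on $M=\reals\times\reals^+$ by
$(x,y)\mapsto(\alpha(x),y/\alpha'(x))$, and on functions by
$\alpha(f)=f\circ\alpha^{-1}$. The algebra $\cala$ is spanned by the elements
$f\alpha$, with $f$ compactly supported in the range of $\alpha$, and its product
is $m(f\alpha\otimes g\beta)=f\alpha(g)\,\alpha\beta$. All our formulas are
local, so we also apply them to functions such as $1$ and $y$. Put
\[
X=y^{-1}\partial_x,\qquad Y=-y\partial_y,\qquad
\delta_n(\alpha)=y^{-n}\partial_x^n\log(\alpha^{-1})'.
\]
Then $X\delta_n(\alpha)=\delta_{n+1}(\alpha)$ and
$Y\delta_n(\alpha)=n\delta_n(\alpha)$, and the chain rule gives
\begin{equation}\label{eq:chain}
\alpha X\alpha^{-1}=X-\delta_1(\alpha)Y,\qquad \alpha Y\alpha^{-1}=Y.
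\end{equation}
The Poisson structure is $\partial_x\wedge\partial_y=Y\otimes X-X\otimes Y$. As
in \cite{bty,ty}, we use the flat torsion free symplectic connection
\[
\nabla_XX=0,\qquad\nabla_XY=-\tfrac12X,\qquad\nabla_YX=\tfrac12X,\qquad
\nabla_YY=-\tfrac12Y.
\]
The transported connection $\alpha(\nabla)$ obeys these four formulas with
$X-\delta_1(\alpha)Y$ in place of $X$. On expanding them, we find that only the
first one changes. It becomes
\begin{equation}\label{eq:schwarz}
\alpha(\nabla)_XX=\delta_2'(\alpha)Y,\qquad
\text{where }\delta_2'=\delta_2-\tfrac12\delta_1^2.
\end{equation}

Write a tangent vector as $uX+vY$. The fiberwise Moyal product, which we denote
by juxtaposition, satisfies
\[
uv-vu=t,\qquad t=i\hbar.
\]
Give $u$ and $v$ degree $1$, and $t$ degree $2$. Let $\calw$ be the algebra of
series
\begin{equation}\label{eq:normal}
\phi=\sum_{k\in{\mathbb Z},\ j,l\geq0}\phi_{kjl}(x,y)\,t^kv^ju^l
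\end{equation}
with smooth coefficients, degrees bounded below, and finitely many terms in each
degree. The series with no terms of negative degree form Fedosov's algebra
$\calw^+$. The derivations $\partial_u=-t^{-1}[v,\cdot\,]$ and
$\partial_v=t^{-1}[u,\cdot\,]$ lower the degree by one, while $X$ and $Y$ act on
the coefficients. We write $\sigma(\phi)$ for the value at $u=v=0$ of the Weyl
(symmetrically ordered) symbol of $\phi$. By (\ref{eq:chain}), the natural lift
of $\alpha$ to $\calw$ is given by
\begin{equation}\label{eq:lift}
\alpha(u)=u,\qquad\alpha(v)=v+\delta_1(\alpha)u.
\end{equation}

Since $\nabla$ is flat and torsion free, the Fedosov connection $D$ is the lift
of $\nabla$ minus the differential along the fibers. On Weyl symbols it is
\[
D_X=X+\tfrac v2\partial_u-\partial_u,\qquad
D_Y=Y-\tfrac u2\partial_u+\tfrac v2\partial_v-\partial_v .
\]
In terms of $q=1-v/2$ and the Moyal product, this reads
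\begin{equation}\label{eq:D}
D_X=X-t^{-1}[q^2,\cdot\,],\qquad D_Y=Y-t^{-1}[qu,\cdot\,].
\end{equation}
By (\ref{eq:schwarz}), passing to $\alpha(D)=\alpha D\alpha^{-1}$ adds
$-\delta_2'(\alpha)u\partial_v$ to $D_X$ on Weyl symbols and leaves $D_Y$
unchanged. Hence
\[
\alpha(D)=D-t^{-1}[\Theta_\alpha,\cdot\,],\qquad
\Theta_\alpha(X)=\tfrac12\delta_2'(\alpha)u^2,\quad\Theta_\alpha(Y)=0.
\]
The $1$-form $\Theta_\alpha$ is called $\Delta_\alpha$ in \cite{ty}. We have
$\Theta_{\alpha\beta}=\Theta_\alpha+\alpha(\Theta_\beta)$, because both sides are
multiples of $u^2$ and both describe $\alpha\beta(D)-D$. Also
$\Theta_\alpha\wedge\Theta_\alpha=0$, and $D\Theta_\alpha=0$ because
$D_Y(\Theta_\alpha(X))=\Theta_\alpha(X)$ and $[Y,X]=X$.

The definition of the star product rests on two results of Fedosov
\cite[Thm.~3.3, Lemma~4.2, Thm.~4.3]{fe}.
\begin{enumerate}
\item[(i)] For each $f\in C^\infty(M)[[t]]$ there is a unique
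$\hat f\in\calw^+$ with $D\hat f=0$ and $\sigma(\hat f)=f$.
\item[(ii)] On the range of $\alpha$ there is an invertible
$U_\alpha\in\calw^+$ with $DU_\alpha=t^{-1}\Theta_\alpha U_\alpha$ and
$\sigma(U_\alpha)=1$.
\end{enumerate}
The star product on $\cala[[t]]$ is
\begin{equation}\label{eq:star}
f\alpha\star g\beta=\sigma\big(\hat f\,U_\alpha^{-1}\,\alpha(\hat g)\,
\alpha(U_\beta^{-1})\,U_{\alpha\beta}\big)\,\alpha\beta .
\end{equation}
In \cite{ty} the last factor first appears as
$\alpha\beta(U^{-1}_{(\alpha\beta)^{-1}})$. It is then identified with
$U_{\alpha\beta}$ and computed as such \cite[Sec.~3.4]{ty}. This identification
is sensitive to the normalization of $U_\alpha$, so we take (\ref{eq:star}) as
the definition. Remark \ref{rem:normalization} covers other normalizations.

Let us call an element $\phi\alpha$ of the crossed product
$\calw^+\rtimes\Gamma$ \emph{flat} if
\begin{equation}\label{eq:flat}
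D\phi=-t^{-1}\phi\,\Theta_\alpha .
\end{equation}
By (ii), this is equivalent to $D(\phi U_\alpha)=0$. By (i), the flat elements
are therefore exactly those of the form
\[
Q(f\alpha):=\hat f\,U_\alpha^{-1}\alpha,
\]
and $f$ is recovered from $\phi\alpha$ as $\sigma(\phi U_\alpha)$.

\begin{lemma}\label{lem:flat}
A product of flat elements is flat, and $Q(a)Q(b)=Q(a\star b)$ for
$a,b\in\cala[[t]]$.
\end{lemma}
\begin{proof}
Let $\phi\alpha$ and $\psi\beta$ be flat. Applying $\alpha$ to the equation for
$\psi$ gives
\[
D(\alpha(\psi))=t^{-1}[\Theta_\alpha,\alpha(\psi)]
-t^{-1}\alpha(\psi)\alpha(\Theta_\beta)
=t^{-1}\Theta_\alpha\,\alpha(\psi)-t^{-1}\alpha(\psi)\,\Theta_{\alpha\beta}.
\]
By the Leibniz rule,
$D(\phi\,\alpha(\psi))=-t^{-1}\phi\,\alpha(\psi)\,\Theta_{\alpha\beta}$, which is
the first claim. So the product equals $Q(h\,\alpha\beta)$ with
$h=\sigma(\phi\,\alpha(\psi)U_{\alpha\beta})$. For $\phi=\hat fU_\alpha^{-1}$ and
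$\psi=\hat gU_\beta^{-1}$, this $h$ is the function in (\ref{eq:star}).
\end{proof}

\section{The universal deformation formula}

We now bring in the Hopf algebra. The algebra $\calh_1$ has generators $X$, $Y$
and $\delta_n$, $n\geq1$, with relations
\[
[Y,X]=X,\qquad[Y,\delta_n]=n\delta_n,\qquad[X,\delta_n]=\delta_{n+1},\qquad
[\delta_k,\delta_n]=0.
\]
The counit vanishes on the generators, $Y$ and $\delta_1$ are primitive, and
\[
\Delta X=X\otimes1+1\otimes X+\delta_1\otimes Y,\qquad S(X)=-X+\delta_1Y.
\]
It acts on $\cala$ by $X(f\alpha)=(Xf)\alpha$, $Y(f\alpha)=(Yf)\alpha$ and
$\delta_n(f\alpha)=\delta_n(\alpha)f\alpha$. By (\ref{eq:chain}), we have
$h\circ m=m\circ\Delta(h)$ for all $h\in\calh_1$.

\subsection{The element $F$}\label{sec:F}

Let $s$ be a central variable and $Z(s)=X-(s+\frac14)\delta_1$. Define
$P(s)=\sum_nt^nP_n(s)\in\calh_1[s][[t]]$ by
\begin{equation}\label{eq:P}
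P(0)=1,\qquad P(s+1)=\big(1-tZ(s)\big)P(s).
\end{equation}
This means that $P_0=1$, and that $P_n(s+1)-P_n(s)=-Z(s)P_{n-1}(s)$ and
$P_n(0)=0$ for $n\geq1$. There is exactly one solution, since every polynomial is
the first difference of a unique polynomial vanishing at $0$. At an integer
$N\geq0$ its value is the product (\ref{eq:product}). Write
$P(s)=\sum_kp_ks^k$ with $p_k\in\calh_1[[t]]$, and set
\[
F=\sum_kp_k\otimes(-Y)^k\in(\calh_1\otimes\calh_1)[[t]].
\]
Only finitely many $k$ contribute to each power of $t$.

\begin{proposition}\label{prop:F}
$F$ is a universal deformation formula of $\calh_1$.
\end{proposition}
\begin{proof}
We have $(1\otimes\epsilon)(F)=P(0)=1$. Since $\epsilon(Z(s))=0$, we also have
$\epsilon(P(s))=1$, and so $(\epsilon\otimes1)(F)=1$.

Put $G(N)=\sum_kp_k\otimes(N-Y)^k$, so that $G(0)=F$. Then
\begin{align*}
\big(1-tZ(N)\otimes1-t\delta_1\otimes Y\big)\,G(N)&=G(N+1),\\
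\big(1\otimes Z(N)\big)\,G(N)&=G(N+1)\,\big(1\otimes Z(N)\big).
\end{align*}
The first line is (\ref{eq:P}) with $s$ replaced by $1\otimes(N-Y)$. The second
follows from $Z(N)Y=(Y-1)Z(N)$. Subtract $t$ times the second line from the
first. As $\Delta Z(N)=Z(N)\otimes1+\delta_1\otimes Y+1\otimes Z(N)$, the result
is
\[
\Delta\big(1-tZ(N)\big)\,G(N)=G(N+1)\,\big(1\otimes(1-tZ(N))\big).
\]
By induction on $N$,
\[
\Delta(P(N))\,F=G(N)\,\big(1\otimes P(N)\big),\qquad N=0,1,2,\dots
\]
In each order in $t$ this is an identity between polynomials in $N$. We may
therefore replace $N$ by $-Y$, placed in a third tensor factor. The left side
becomes $(\Delta\otimes1)(F)(F\otimes1)$. Since $Y$ is primitive, the right side
becomes $(1\otimes\Delta)(F)(1\otimes F)$.
\end{proof}

\subsection{The element $T$}

For $\phi$ written in the normal form (\ref{eq:normal}), let
$\tau(\phi)=\sum_k\phi_{k00}t^k$ be its constant term. If $\phi\in\calw^+$, then
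$\tau(\phi)$ has no negative powers of $t$. The map $\tau$ commutes with $X$ and
with multiplication by functions, and
\begin{equation}\label{eq:tau}
\tau(q\phi)=\tau(\phi),\qquad\tau(\phi u)=0\qquad(\phi\in\calw).
\end{equation}
We extend it to the crossed product by $\tau(\phi\alpha)=\tau(\phi)\alpha$.

\begin{lemma}\label{lem:T}
There is an element $T\in1+t\calh_1[[t]]$, independent of $\Gamma$, such that
$\epsilon(T)=1$ and $\tau(Q(a))=Ta$ for all $a\in\cala[[t]]$.
\end{lemma}
\begin{proof}
Let $a=f\alpha\in\cala$. Let $(\phi,c)$ be either $(\hat f,0)$ or
$(U_\alpha,\delta_2'(\alpha))$, and let $\phi_d$ be the part of $\phi$ of degree
$d$. The operators $D_X+\partial_u$ and $D_Y+\partial_v$ preserve degrees, so the
equations in (i) and (ii) say that
\begin{equation}\label{eq:recursion}
\partial_u\phi_{d+1}=(D_X+\partial_u)\phi_d-\frac{c}{2t}u^2\phi_d,\qquad
\partial_v\phi_{d+1}=(D_Y+\partial_v)\phi_d\qquad(d\geq-1).
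\end{equation}
Together with the value of $\sigma(\phi)$, they give $\phi_0=f$ or $\phi_0=1$,
and they determine $\phi_{d+1}$ from $\phi_d$. Each step applies $X$, $Y$ or
multiplication by $c$ to the coefficients, and takes fixed linear combinations.

Thus each coefficient of $\hat f$ is a fixed polynomial in $X$ and $Y$ applied to
$f$. Each coefficient of $U_\alpha$, and hence of
$U_\alpha^{-1}=\sum_k(1-U_\alpha)^k$, is a fixed polynomial in the
$\delta_n(\alpha)$. It follows that each coefficient of
$\tau(\hat fU_\alpha^{-1})\alpha=f\alpha+O(t)$ is a fixed element of $\calh_1$
applied to $f\alpha$. These elements are the coefficients of $T$. Finally, for
$f=1$ and $\alpha={\rm id}$ we have $\hat f=U_\alpha=1$, and so
$\epsilon(T)=T(1)=1$.
\end{proof}

\subsection{The element $R$}

The link between $F$ and the star product is that $F$ multiplies the constant
terms of flat elements.

\begin{proposition}\label{prop:tau}
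If $\xi$ and $\eta$ are flat, then
$\tau(\xi\eta)=m\big(F(\tau(\xi)\otimes\tau(\eta))\big)$.
\end{proposition}
\begin{proof}
Write $\xi=\phi\alpha$ and $\eta=\psi\beta$. We first show that
\begin{equation}\label{eq:powers}
\tau(\xi q^{2N})=P(N)\tau(\xi),\qquad N=0,1,2,\dots
\end{equation}
Modulo the left ideal $\calw u$ we have
\[
\alpha(q^2)=\big(q-\tfrac12\delta_1(\alpha)u\big)^2\equiv
q^2+\tfrac t4\delta_1(\alpha),\qquad\phi q^2\equiv q^2\phi-tX\phi .
\]
The first congruence follows from (\ref{eq:lift}) and $[u,q]=-t/2$. The second is
the $X$ component of (\ref{eq:flat}). By (\ref{eq:tau}), they give
\[
\tau(\xi q^2)=\tau\big(\phi\,\alpha(q^2)\big)\alpha=\big(1-tZ(0)\big)\tau(\xi).
\]
Now $D(yq^2)=0$ by (\ref{eq:D}). So $\xi q^{2N}y^N$ is flat by Lemma
\ref{lem:flat}, and we may put it in place of $\xi$ in the last formula:
\[
\tau(\xi q^{2N+2})\,y^N=\big(1-tZ(0)\big)\big(\tau(\xi q^{2N})\,y^N\big)
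=\Big(\big(1-tZ(N)\big)\tau(\xi q^{2N})\Big)y^N .
\]
The second equality comes from the coproduct, since $X$ and $\delta_1$ kill $y^N$
and $Yy^N=-Ny^N$. After cancelling $y^N$, we obtain (\ref{eq:powers}) by
induction.

Expand $q^{2s}=\sum_kw_ks^k$, where
$w_k=(2\log q)^k/k!\in v^k\complex[[v]]$. As $w_k$ has degree at least $k$, the
series $\sum_k\tau(\xi w_k)s^k$ is polynomial in $s$ in each order in $t$.
Comparing coefficients in (\ref{eq:powers}), we get
\[
\tau(\xi w_k)=p_k\tau(\xi).
\]

We turn to $\eta$. Write $\psi=\psi^0+\chi u$ with $\psi^0$ free of $u$. By
(\ref{eq:D}), $D_Y$ preserves $\calw u$, and
$D_Y\psi^0=Y\psi^0-q\partial_v\psi^0$ is free of $u$. So $D_Y\psi=0$ implies
$q\partial_v\psi^0=Y\psi^0$. The only power series in $v$ that solves this
equation and has constant term $\tau(\psi)$ is
\[
\psi^0=q^{-2Y}\tau(\psi)=\sum_kw_k\,(-Y)^k\tau(\psi).
\]
Since $\alpha(u)=u$, the term $\chi u$ contributes nothing to $\tau(\xi\eta)$.
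Therefore
\[
\tau(\xi\eta)=\sum_k\tau(\xi w_k)\cdot(-Y)^k\tau(\eta)
=\sum_kp_k\tau(\xi)\cdot(-Y)^k\tau(\eta).\qedhere
\]
\end{proof}

We can now prove the theorem of Tang and Yao.

\begin{theorem}\label{thm:main}
Let $R=\Delta(T)^{-1}F\,(T\otimes T)\in(\calh_1\otimes\calh_1)[[\hbar]]$. For
every $\Gamma$, the star product (\ref{eq:star}) on
$C_c^\infty(\reals\times\reals^+)\rtimes\Gamma$ satisfies
\[
f\alpha\star g\beta=m\big(R(f\alpha\otimes g\beta)\big),
\]
and $R$ is a universal deformation formula of $\calh_1$.
\end{theorem}
\begin{proof}
Let $a=f\alpha$ and $b=g\beta$. By Lemmas \ref{lem:flat} and \ref{lem:T} and
Proposition \ref{prop:tau},
\[
T(a\star b)=\tau\big(Q(a)Q(b)\big)=m\big(F(Ta\otimes Tb)\big).
\]
The first claim follows, because $T^{-1}\circ m=m\circ\Delta(T)^{-1}$.

Write $\Delta^{(2)}=(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$. Then
\begin{align*}
(\Delta\otimes1)(R)\,(R\otimes1)&=\Delta^{(2)}(T)^{-1}\,
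(\Delta\otimes1)(F)\,(F\otimes1)\,(T\otimes T\otimes T),\\
(1\otimes\Delta)(R)\,(1\otimes R)&=\Delta^{(2)}(T)^{-1}\,
(1\otimes\Delta)(F)\,(1\otimes F)\,(T\otimes T\otimes T),
\end{align*}
and the right sides agree by Proposition \ref{prop:F}. Applying $\epsilon$ to
either factor of $R$ gives $\epsilon(T)\,T^{-1}T=1$.
\end{proof}

\begin{remark}\label{rem:normalization}
The condition $\sigma(U_\alpha)=1$ was used only in Lemma \ref{lem:T}. The proof
is unchanged if $\sigma(U_\alpha)=1+\sum_{k\geq1}c_kt^k$, where the $c_k$ are
fixed polynomials in the $\delta_n(\alpha)$ without constant term. It also works
for the normalization $\sigma(U_\alpha^{-1})=1$ of \cite[Sec.~3.3]{ty}. In that
case one runs the recursion on $U_\alpha^{-1}$, using (\ref{eq:flat}).
\end{remark}

\section{Lower order terms}

In this section we compute $R$ to first order in $\hbar$. This is not needed for
Theorem \ref{thm:main}, but it shows that $R$ quantizes $RC_1$.

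From (\ref{eq:P}) we get $P_1(s)=-sX+\frac14s(2s-1)\delta_1$, so
\[
F=1\otimes1+tF_1+O(t^2),\qquad
F_1=X\otimes Y+\tfrac12\delta_1\otimes Y^2+\tfrac14\delta_1\otimes Y.
\]

To find $T$ we take two steps of (\ref{eq:recursion}). With
$c=\delta_2'(\alpha)$, the Weyl symbol of $U_\alpha$ up to degree $2$ is
\[
1-\frac{c\,u^3}{6t}-\frac{c\,u^3v}{12t}-\frac{X(c)\,u^4}{24t}
+\frac{c^2u^6}{72t^2}.
\]
Each term after the first represents an element of $\calw u$. Hence
$\tau(\hat fU_\alpha^{-1})=\tau(\hat f)+O(t^2)$. The coefficient of $uv$ in the
Weyl symbol of $\hat f$ is $X(Y+\frac12)f$, and $\tau(\frac12(uv+vu))=t/2$. Thus
\[
T=1+tT_1+O(t^2),\qquad T_1=\tfrac12X\big(Y+\tfrac12\big).
\]
The coproduct gives
\[
\Delta T_1-T_1\otimes1-1\otimes T_1=\tfrac12\big(X\otimes Y+Y\otimes X
+\delta_1Y\otimes Y+\delta_1\otimes Y^2\big)+\tfrac14\delta_1\otimes Y.
\]
The coefficient of $t$ in $R$ is $F_1$ minus this expression. Therefore
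\[
R=1\otimes1+\frac t2\big(X\otimes Y-Y\otimes X-\delta_1Y\otimes Y\big)+O(t^2)
=1\otimes1-\frac{i\hbar}{2}RC_1+O(\hbar^2),
\]
in agreement with \cite[Sec.~4]{ty}.

\begin{remark}
The second half of the proof of Theorem \ref{thm:main} applies to any
$T\in1+t\calh_1[[t]]$ with $\epsilon(T)=1$. Taking $T=1+\frac t2X(Y+\frac12)$, we
obtain from Proposition \ref{prop:F} alone an explicit universal deformation
formula with first order term $-\frac t2RC_1$. Its coefficients in $t$ are
rational, and its construction uses no geometry.
\end{remark}

\end{document}
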